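\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Some Sharp Paving Bounds for Triangular Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every strictly upper triangular contraction and every
$0<t\le 1/2$ there is a random set of coordinates, containing each
coordinate with probability $t$, on which the compression always has
norm at most $2\sqrt{t(1-t)}$. This constant is optimal for every $t$.
The same construction paves a strictly triangular contraction of
bandwidth $N$ to norm $\epsilon$ with
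$\lceil(2/\epsilon+\sqrt{\log 3N})^2\rceil$ sets. We also show that
$\lceil 8/\epsilon^2\rceil$ sets pave every contraction with zero
diagonal, while the triangular ones already need more than
$4/\epsilon^2-2$. Hence, if $r$ sets pave all strictly upper triangular
operators, then $2r+4$ sets pave all zero diagonal operators, with the
same $\epsilon$.
\end{abstract}

\maketitle

\section{Introduction}
By work of Anderson \cite{An}, the problem of Kadison and Singer
\cite{KS} amounts to asking whether every contraction with zero diagonal
can be paved to norm $\epsilon$ by a number of sets that depends only on
$\epsilon$. Casazza and Tremain \cite{CT}, and then Paulsen and
Raghupathi \cite{PR}, showed that it is enough to pave strictly upper
triangular operators, and \cite{PR} has a parallel theorem for Toeplitz
operators. As its authors point out, the argument of \cite{PR} does not
bound the number $r_1$ of sets needed for self-adjoint operators in
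terms of the number $r_2$ needed for triangular ones.

Marcus, Spielman and Srivastava \cite{MSS} have since proved the paving
conjecture, so the remaining content of these equivalences is
quantitative. Self-adjoint operators need at least $\epsilon^{-2}$ sets
\cite{CEKP}. Ravichandran and Srivastava \cite{RS} showed that this is
the right order. For an operator that is not self-adjoint, triangular or
otherwise, their theorems give a paving by $288\epsilon^{-2}$ sets and a
single set of proportion $\epsilon^2/96$. These are the best bounds that
we know of in the literature; the recent papers \cite{EJ,JSS} give
efficient algorithms for Kadison-Singer partitions. The natural guess
for the best norm on a set of proportion $t$ is $2\sqrt{t(1-t)}$. Popa
and Vaes \cite{PV} proved that this, with $t=1/r$, is the optimal
$r$-paving constant over ultrapowers of singular MASAs, and Ravichandran
\cite{Ra} obtained it as a one-sided bound for one principal submatrix
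of a self-adjoint matrix. As a norm bound for general matrices the guess
is false (Remark \ref{cycle}).

We show that for triangular operators it is exactly right, even when
every coordinate is required to be chosen with probability $t$ (Theorems
\ref{frac} and \ref{lower}). The set is chosen one coordinate at a time,
so that a resolvent behaves like a supermartingale. Resolvent barriers
come from \cite{BSS}, and a randomized online use of them appears in
\cite{CMP}. What triangularity adds is that each new basis vector is an
eigenvector of the barrier, so that a two-sided estimate costs no more
than a one-sided one. Running several such processes together gives
pavings with leading term $4\epsilon^{-2}$ (Theorem \ref{many}). We then
sharpen the method of \cite{RS} so that $288$ becomes $8$ (Theorem
\ref{eight}), and deduce that $r_1\le 2r_2+4$. For pavings of operators
of arbitrary bandwidth our upper and lower bounds still differ by a
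factor of about two, and we have not been able to close that gap.

\section{Paving Results}

We write $e_j$ for the canonical basis of $\ell^2(\bb N)$, $P_A$ for the
projection onto $\ell^2(A)$, and $\cl T_0(\bb N)$ for the strictly upper
triangular operators. An {\bf $r$-paving} is a partition of $\bb N$ into
$r$ sets $A_k$, some possibly empty. It {\bf paves $X$ to norm
$\epsilon$} if $\|P_{A_k}XP_{A_k}\|\le\epsilon$ for all $k$. Finite
matrices are regarded as operators by adding zeros. For $0<\epsilon<1$
let $t_\epsilon\in(0,1/2)$ be the solution of
$2\sqrt{t(1-t)}=\epsilon$, so that
\begin{equation}\label{teps}
\frac1{t_\epsilon}=\frac{2+2\sqrt{1-\epsilon^2}}{\epsilon^2}
>\frac4{\epsilon^2}-2 .
\end{equation}

Fix a contraction $T\in\cl T_0(\bb N)$ and numbers $0<x<1<\gamma$. The
column $u_j=Te_j$ is supported in $\{1,\dots,j-1\}$, and
$\sum_j u_ju_j^*\le I$. Call $A\subseteq\{1,\dots,j\}$
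{\bf $j$-admissible} if the compression to $\ell^2(A)$ of
$$M_j(A)=(1-x)I+x\sum_{i\le j}u_iu_i^*-\gamma\sum_{i\in A}u_iu_i^*$$
is positive definite. In that case let $G_j(A)$ be the inverse of this
compression, extended by zero. The empty set is admissible, with
$G_j(\emptyset)=0$.

\begin{lemma}\label{step}
Every admissible set $A$ satisfies $\|P_ATP_A\|^2\le1/\gamma$. Suppose
that $A$ is $(j-1)$-admissible, and put
$$G=G_{j-1}(A),\quad a=\langle Gu_j,u_j\rangle,\quad s=(\gamma-x)a,\quad
p=\frac x\gamma\max(1-s,0).$$
\begin{itemize}
\item[(i)] $A$ is $j$-admissible, and
$G_j(A)=G^-:=G-\frac{x}{1+xa}Gu_ju_j^*G$.
\item[(ii)] If $s<1$, then $A\cup\{j\}$ is $j$-admissible, and
$$G_j(A\cup\{j\})=G^++\frac{e_je_j^*}{1-x},\quad\text{where }
G^+=G+\frac{\gamma-x}{1-s}Gu_ju_j^*G.$$
\item[(iii)] If $0\le\pi\le p$, then $\pi G^++(1-\pi)G^-\le G$, the first
term being omitted when $\pi=0$.
\end{itemize}
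\end{lemma}
\begin{proof}
Admissibility gives
$\gamma P_ATP_AT^*P_A\le P_A((1-x)I+xTT^*)P_A\le P_A$.
Statement (i) is the formula for the inverse of a rank one perturbation.
So is (ii), once we note that $e_j$ is orthogonal to $u_1,\dots,u_j$ and
is therefore an eigenvector of $M_j(A\cup\{j\})$ with eigenvalue $1-x$.
For (iii) we may assume that $s<1$. Then $1-p=(\gamma-x)(1+xa)/\gamma$,
so that
$$p\,\frac{\gamma-x}{1-s}=\frac{x(\gamma-x)}\gamma=(1-p)\frac x{1+xa}.$$
Thus equality holds for $\pi=p$, and the rest follows from $G^-\le G^+$.
\end{proof}

\begin{thm}\label{frac}
Let $T\in\cl T_0(\bb N)$ and $0<t\le1/2$. There is a random set
$A\subseteq\bb N$ such that $\bb P(j\in A)=t$ for every $j$ and such that,
for every outcome,
$$\|P_ATP_A\|\le2\sqrt{t(1-t)}\,\|T\|.$$
\end{thm}
\begin{proof}
We may assume that $\|T\|=1$ and $t<1/2$. Take
$$x=\frac1{2(1-t)},\quad\gamma=\frac1{4t(1-t)},\quad\text{so that}\quad
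\frac x\gamma=\frac{1-x}{\gamma-x}=2t.$$
Starting from $A_0=\emptyset$, we construct random $j$-admissible sets
$A_j$ with
$$\bb E\,G_j(A_j)\le\frac t{1-x}P_{\{1,\dots,j\}}.$$
Given $A_{j-1}$, let $s$ and $p$ be as in Lemma \ref{step}. Since
$\|u_j\|\le1$, we have $\bb Es\le1/2$, and hence
$\bb Ep\ge2t(1-\bb Es)\ge t$. Adjoin $j$ with conditional probability
$\pi=tp/\bb Ep\le p$. Then $\bb P(j\in A_j)=t$, the set $A_j$ is
$j$-admissible, and by the lemma
$$\bb E\,G_j(A_j)\le\bb E\,G_{j-1}(A_{j-1})+\frac t{1-x}e_je_j^*.$$
This completes the induction. The bound $\gamma^{-1/2}$ for the
compressions to the sets $A_j$ passes to their increasing union $A$.
\end{proof}

\begin{remark}\label{cycle}
Triangularity is needed here. The cyclic shift on $\bb C^3$ has zero
diagonal, and each of its compressions to two coordinates has norm $1$.
So the conclusion fails for this matrix whenever $1/3<t<1/2$.
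\end{remark}

Next we let $r$ sets compete for each coordinate.

\begin{thm}\label{many}
Let $T\in\cl T_0(\bb N)$ be a contraction, let $0<\epsilon,\delta<1$, and
let $r$ be an integer with
$r\ge\bigl(2/\epsilon+\sqrt{\log(1/\delta)}\bigr)^2$.
\begin{itemize}
\item[(i)] There are random disjoint sets $A_1,\dots,A_r$, always
satisfying $\|P_{A_k}TP_{A_k}\|\le\epsilon$, such that each $j$ lies in
their union with probability at least $1-\delta$.
\item[(ii)] If $T_{i,j}=0$ for $j-i>N$, and $\delta=1/(3N)$, then some
$r$-paving paves $T$ to norm $\epsilon$.
\end{itemize}
\end{thm}
\begin{proof}
Take $x=1/2$ and $\gamma=\epsilon^{-2}$. Suppose that after $j-1$ steps
we have $r$ disjoint admissible sets, with inverses $G^k_{j-1}$, and let
$s_k,p_k$ be the numbers given by Lemma \ref{step}. Put $j$ in the $k$-th
set with probability $\pi_k=p_k/\max(1,p_1+\dots+p_r)$, and leave it out
with the remaining probability. All the sets stay admissible. Write
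$\mu=2\gamma$ and $\nu=r-2\gamma$. The index $j$ can be left out only if
$\sum_kp_k<1$, that is, only if $\sum_k\min(s_k,1)>\nu$. The hypothesis
on $r$ gives $\sqrt\nu\ge\sqrt\mu+\sqrt{\log(1/\delta)}$.

Fix $j$, let $\lambda=\nu/\mu-1$ and $v=\sqrt{\lambda(\gamma-x)}\,u_j$,
and for $0\le l<j$ set
$$Z_l^j=\exp\Bigl(-2\sum_{i\le l}|v(i)|^2\Bigr)
\prod_{k=1}^r\bigl(1+\langle G_l^kv,v\rangle\bigr).$$
Then $Z^j_0=1$, and we claim that $Z^j_l$ is a supermartingale in $l$.
Consider step $l$, and ignore at first the term $e_le_l^*/(1-x)$. The
$k$-th factor becomes some $m_k\ge1$ if the $k$-th set is not chosen, and
$m_k+h_k$, with $h_k\ge0$, if it is. At most one set is chosen, so the
conditional mean of the product is
$$\Bigl(1+\sum_k\frac{\pi_kh_k}{m_k}\Bigr)\prod_km_k
\le\prod_k(m_k+\pi_kh_k)
\le\prod_k\bigl(1+\langle G_{l-1}^kv,v\rangle\bigr),$$
by Lemma \ref{step}(iii). The ignored term adds $2|v(l)|^2$ to at most
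one factor, which multiplies the product by at most $\exp(2|v(l)|^2)$.
This proves the claim.

We have $2\|v\|^2\le\lambda\mu$ and
$1+\lambda s\ge(1+\lambda)^{\min(s,1)}$ for $s\ge0$. Hence, if $j$ is left
out, then
$$\log Z^j_{j-1}>\nu\log(\nu/\mu)-\nu+\mu\ge(\sqrt\nu-\sqrt\mu)^2
\ge\log(1/\delta),$$
where we used $\log(\nu/\mu)\ge2(1-\sqrt{\mu/\nu})$. Now (i) follows from
Markov's inequality.

For (ii), put $\theta=1+1/N$ and
$\Psi_l=\sum_{j=l+1}^{l+N}\theta^{j-l-1}Z_l^j$. Then $\theta^N\le3$ and
$\Psi_0\le3N$. The band condition gives $Z_l^{l+N+1}=1$, so the
conditional mean of $\Psi_{l+1}$ is at most $(\Psi_l+3)/\theta$. We can
therefore select the outcome of each step so that $\Psi_l\le3N$ for all
$l$. Then $Z_l^{l+1}\le1/\delta$ for all $l$, and no index is left out.
\end{proof}

Our next goal is to show that Theorem \ref{frac} is sharp. The
self-adjoint examples of \cite{CEKP,PV} cannot simply be truncated, since
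truncation changes the norm. We use instead the triangular contractions
that arise from Kaczmarz's algorithm (see \cite{HS}). It is convenient to
make them lower triangular and to take adjoints at the end.

Let $v_1,\dots,v_n$ be unit vectors in $\bb C^d$ and $Q_i=I-v_iv_i^*$. Let
$B\in M_n$ be strictly lower triangular, with
$B_{i,j}=v_i^*Q_{i-1}\cdots Q_{j+1}v_j$ for $i>j$. Define
$K_i:\bb C^n\to\bb C^d$ and $L_i:\bb C^d\to\bb C^n$ by
$$K_0=0,\quad K_i=Q_iK_{i-1}+v_ie_i^*,\qquad
L_n=0,\quad L_{i-1}=L_iQ_i+e_iv_i^*.$$
Then $e_i^*B=v_i^*K_{i-1}$ and $Be_i=L_iv_i$. With $E_i=e_ie_i^*$, it
follows that
\begin{equation}\label{cons}
\begin{aligned}
K_i^*K_i-K_{i-1}^*K_{i-1}&=E_i-B^*E_iB,\\
L_iL_i^*-L_{i-1}L_{i-1}^*&=BE_iB^*-E_i,\\
L_iK_i-L_{i-1}K_{i-1}&=BE_i-E_iB.
\end{aligned}
\end{equation}
Summing the first two identities shows that $B$, $K_i$ and $L_i$ are
contractions.

Let $A\subseteq\{1,\dots,n\}$, and let $z\in\bb C$ satisfy
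$|z|\,\|P_ABP_A\|<1$. Put
$$\hat B=\begin{pmatrix}0&B^*\\B&0\end{pmatrix},\quad
\hat P=P_A\oplus P_A,\quad
R=z\hat P(I-z\hat P\hat B\hat P)^{-1}
=\begin{pmatrix}R_{11}&R_{12}\\R_{21}&R_{22}\end{pmatrix}.$$
Let $F_i\in M_2$ be obtained by applying $\frac1d\tr$ to the four blocks
of $(K_i\oplus L_i^*)R(K_i^*\oplus L_i)$. Let $W_i$ be the $2n\times2$
matrix with columns $(B^*e_i,0)$ and $(0,Be_i)$, and let
$S_i=W_i^*RW_i\in M_2$. Finally, let $\omega_i=z$ for $i\in A$ and
$\omega_i=0$ otherwise, and set
$$V(\omega)=\begin{pmatrix}\omega&-1\\-1&\omega\end{pmatrix},\qquad
D_i(z)=S_i-F_i-F_iV(\omega_i)S_i.$$

Write $\omega=\omega_i$, and let $\sigma_1,\sigma_2$ be the diagonal
entries of $S_i$. The identities
$R=z\hat P+z\hat P\hat BR=z\hat P+zR\hat B\hat P$ show that the $i$-th
diagonal entries of $R_{11}$, $R_{22}$, $R_{12}B$ and $BR_{12}$ are
$\omega+\omega^2\sigma_2$, $\omega+\omega^2\sigma_1$, $\omega\sigma_2$ and
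$\omega\sigma_1$, respectively. So, by \eqref{cons}, the $(1,1)$, $(2,2)$
and $(1,2)$ entries of $d\,(F_i-F_{i-1})$ are
\begin{equation}\label{vel}
\dot\alpha=\omega+\omega^2\sigma_2-\sigma_1,\qquad
\dot\beta=\sigma_2-\omega-\omega^2\sigma_1,\qquad
\dot\kappa=\omega(\sigma_2-\sigma_1).
\end{equation}
The next lemma is a leave-one-out argument of the kind familiar from
random matrix theory.

\begin{lemma}\label{random}
Fix $\ell\in\bb N$ and $0<\epsilon'<\epsilon<1$, and let $n=\ell d$. The
vectors $v_i$ can be chosen, for each $d$, so that
$\frac1n\sum_i\|D_i(1/\epsilon)\|\to0$ as $d\to\infty$, uniformly over all
$A$ with $\|P_ABP_A\|\le\epsilon'$.
\end{lemma}
\begin{proof}
Take the $v_i$ independent and uniform on the sphere. Fix for now any $A$
and any $0<z\le1/2$, so that $\|R\|\le1$. The constants $C$ below depend
only on $\ell$.

Fix $i$. Let $B^\circ$ be the contraction obtained on replacing $v_i$ by
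$0$, and let $R^\circ$ be formed from $B^\circ$ and $A\setminus\{i\}$. With
$b=K_{i-1}^*v_i$ and $c=L_iv_i$ we have
\begin{equation}\label{cavity}
B=B^\circ-cb^*+e_ib^*+ce_i^*.
\end{equation}
If $i\in A$, eliminate the two coordinates labelled $i$ by a Schur
complement. In either case we find that, on the coordinates labelled by
$A\setminus\{i\}$, the compression of $R$ is the inverse of the
compression of $z^{-1}I-\hat B^\circ-W_iV(\omega_i)W_i^*$. The rows of
$W_i$ labelled $i$ vanish, so the resolvent identity gives
$$S_i=S^\circ+S^\circ V(\omega_i)S_i,\qquad S^\circ=W_i^*R^\circ W_i.$$
Each entry of $S^\circ$ has the form $v_i^*Yv_i$, where $Y$ is a block of
$(K_{i-1}\oplus L_i^*)R^\circ(K_{i-1}^*\oplus L_i)$. As $Y$ is a
contraction independent of $v_i$, we have
$\bb E|v_i^*Yv_i-\frac1d\tr Y|^2\le1/d$. Also $\frac1d\tr Y$ is within
$C/d$ of the corresponding entry of $F_i$, because $R-R^\circ$ and
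$K_i-K_{i-1}$ have bounded rank and norm. Hence
$\phi=\frac1n\sum_i\|D_i(z)\|$ has mean at most $C/\sqrt d$.

Moving one vector $v_j$ through a distance $h$ changes each of $B$, $K_i$,
$L_i$ and $R$ by at most $Ch$ in trace norm, by \eqref{cavity} and the
recursions. Each $F_i$ therefore changes by at most $Ch/d$. The entries of
$S_i$ are the $i$-th diagonal entries of the four blocks of
$(B\oplus B^*)R(B^*\oplus B)$, so the changes in all the $S_i$ add up to
at most $Ch$. It follows that $\phi$ is $C/\sqrt n$-Lipschitz for the
Euclidean metric on the product of the spheres. On this product a
$1$-Lipschitz function differs from its mean by more than $\eta$ with
probability at most $2e^{-c_0d\eta^2}$, where $c_0>0$ is absolute
\cite{Le}. So for large $d$,
$$\bb P(\phi>d^{-1/4})\le2\exp(-n\sqrt d/C).$$
There are only $2^n$ sets $A$. Thus for large $d$ we can fix the vectors
so that $\phi\le d^{-1/4}$ for every $A$ and every
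$z\in\{1/2,1/3,\dots,1/d\}$.

If $\|P_ABP_A\|\le\epsilon'$, the functions $D_i$ are analytic on a fixed
disc of radius greater than $1/\epsilon$, with a bound that depends only
on $\epsilon$ and $\epsilon'$. By Montel's theorem and the identity
theorem, for each $\eta>0$ there are $m$ and $\eta'>0$ such that any
analytic $D$ with this bound and with $\sum_{k=2}^m\|D(1/k)\|<\eta'$
satisfies $\|D(1/\epsilon)\|<\eta$. For large $d$ this applies to all but
a proportion $md^{-1/4}/\eta'$ of the $D_i$, and the lemma follows.
\end{proof}

The density of $A$ may vary along $\{1,\dots,n\}$, and we must show that
nothing is gained by this. That is the purpose of the function $\Lambda$
below.

\begin{lemma}\label{lyap}
Let $0<\epsilon<1$ and $\omega\in\{0,1/\epsilon\}$. Let
$F=\left(\begin{smallmatrix}\alpha&\kappa\\\kappa&\beta\end{smallmatrix}\right)\ge0$
be real, and let $S\ge0$ have diagonal entries $\sigma_1,\sigma_2$ and
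satisfy $S=F+FV(\omega)S$. Let a dot denote the derivative at
$(\alpha,\beta,\kappa)$ in the direction \eqref{vel}.
\begin{itemize}
\item[(i)] The function $J=\alpha\beta-\kappa(1+\kappa)$ satisfies
$\dot J=0$.
\item[(ii)] If $J=0$ and $\kappa\ge0$, then
$\sigma_1\le(1+\omega\sigma_1)\alpha$ and
$\sigma_2\le(1+\omega\sigma_2)\beta$.
\item[(iii)] If in addition $\alpha,\beta>0$, then
$\Lambda=(1+\kappa)\log(\alpha/\beta)$ satisfies
$\dot\Lambda\ge2(\epsilon\omega-t_\epsilon)/t_\epsilon$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $V=V(\omega)$ and $f=\det F$. Since $(I-FV)(I+SV)=I$, the number
$$\Delta=\det(I-FV)=1+2\kappa-\omega(\alpha+\beta)+(\omega^2-1)f$$
is not zero. Solving for $S$ gives $\sigma_1=(\alpha-\omega f)/\Delta$ and
$\sigma_2=(\beta-\omega f)/\Delta$. Hence
\begin{align*}
\dot J&=\beta\dot\alpha+\alpha\dot\beta-(1+2\kappa)\dot\kappa\\
&=\frac{\omega(\beta-\alpha)}\Delta
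\bigl(\Delta+\omega(\alpha+\beta)-\omega^2f+f-1-2\kappa\bigr)=0.
\end{align*}

Now let $J=0$ and $\kappa\ge0$, and put $y=\alpha/(1+\kappa)$,
$x=\beta/(1+\kappa)$. Then $f=\kappa=(1+\kappa)xy$ and
$\Delta=(1+\kappa)(1-\omega x)(1-\omega y)$, so
$$\sigma_1=\frac y{1-\omega y},\qquad\sigma_2=\frac x{1-\omega x}.$$
Thus $\sigma_1=(1+\omega\sigma_1)y$ and $\sigma_2=(1+\omega\sigma_2)x$,
which gives (ii).

In (iii) we have
$\dot\Lambda=\dot\alpha/y-\dot\beta/x+\dot\kappa\log(y/x)$. If $\omega=0$,
this equals $-2$. If $\omega=1/\epsilon$, then $0<x,y<\epsilon$, because
$\sigma_1,\sigma_2\ge0$, and
$$\dot\Lambda+2=\frac{1-xy}{y(\epsilon-x)}+\frac{1-xy}{x(\epsilon-y)}
-\frac{\epsilon(y-x)\log(y/x)}{(\epsilon-x)(\epsilon-y)}.$$
Write $t=t_\epsilon$ and $\{x,y\}=\{me^\lambda,me^{-\lambda}\}$ with
$\lambda\ge0$. Then
$\frac12(\epsilon-x)(\epsilon-y)(\dot\Lambda+2-2/t)$ equals
$$\frac{\epsilon-m}{mt}\bigl(m\sqrt{1-t}-\sqrt t\bigr)^2
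+\epsilon m\Bigl[(\cosh\lambda-1)\Bigl(\frac1{m^2}-1+\frac2t\Bigr)
-2\lambda\sinh\lambda\Bigr].$$
The first term is nonnegative. So is the second, since $me^\lambda<1$ and
$t<1/2$ give, for $\lambda>0$,
$$\frac1{m^2}-1+\frac2t\ge e^{2\lambda}+3\ge2\lambda+4
\ge2\lambda+\frac{4\lambda}{e^\lambda-1}
=\frac{2\lambda\sinh\lambda}{\cosh\lambda-1}.$$
\end{proof}

\begin{thm}\label{lower}
Let $0<t\le1/2$ and $0<\epsilon'<2\sqrt{t(1-t)}$. Then for some $n$ there
is a strictly upper triangular contraction $T\in M_n$ such that
$\|P_ATP_A\|>\epsilon'$ for every $A\subseteq\{1,\dots,n\}$ with
$|A|\ge tn$.
\end{thm}
\begin{proof}
Choose $\epsilon$ with $\epsilon'<\epsilon<2\sqrt{t(1-t)}$, so that
$t_\epsilon<t$. Suppose that the theorem fails. Fix $\ell$, and for each
$d$ take the matrix $B$ of Lemma \ref{random} together with a set $A$ such
that $|A|\ge t\ell d$ and $\|P_ABP_A\|\le\epsilon'$. Let $z=1/\epsilon$.
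Then $R$, $F_i$ and $S_i$ lie between $0$ and $C_0I$, where
$C_0=1/(\epsilon-\epsilon')$. Since $K_0=0$, \eqref{vel} shows that the
$F_i$ are real and that the piecewise linear functions $i/d\mapsto F_i$
are uniformly Lipschitz on $[0,\ell]$.

Pass to a subsequence along which these functions converge uniformly, to
$F=\left(\begin{smallmatrix}\alpha&\kappa\\\kappa&\beta\end{smallmatrix}\right)$
say, and along which the measures $\frac1d\sum_i\delta_{(i/d,\omega_i,S_i)}$
converge weakly. The limit measure has the form
$d\tau\,d\nu_\tau(\omega,S)$, with each $\nu_\tau$ a probability measure.
By Lemma \ref{random}, it is carried by the set where
$S=F(\tau)+F(\tau)V(\omega)S$. For almost every $\tau$, the derivative of
$(\alpha,\beta,\kappa)$ is the $\nu_\tau$-average of \eqref{vel}. The
function $u(\tau)=\int\epsilon\omega\,d\nu_\tau$ has values in $[0,1]$, and
$\int_0^\ell u=\lim|A|/d\ge t\ell$.

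As $\alpha(0)=\kappa(0)=0$, Lemma \ref{lyap}(i) gives
$\kappa(1+\kappa)=\alpha\beta\ge0$ throughout, and so $\kappa\ge0$ by
continuity. By part (ii), with $C_1=1+C_0/\epsilon$,
\begin{equation}\label{gron}
\alpha'\ge u-C_1\alpha,\qquad-\beta'\ge u-C_1\beta.
\end{equation}
Call an interval between consecutive integers heavy if the integral of $u$
over it is at least $t_\epsilon$. If at most one is heavy, then
$\int_0^\ell(u-t_\epsilon)\le1$. Otherwise let $[k-1,k]$ be the first heavy
interval and $[l,l+1]$ the last. By \eqref{gron}, $\alpha(k)$ and
$\beta(l)$ are at least $c=t_\epsilon e^{-C_1}$, and $\alpha,\beta>0$ on
$[k,l]$. Part (iii) now gives
$$\int_0^\ell(u-t_\epsilon)\le2+\frac{t_\epsilon}2
\bigl(\Lambda(l)-\Lambda(k)\bigr)\le2+(1+C_0)\log(C_0/c).$$
In both cases $(t-t_\epsilon)\ell$ is bounded by a number that does not
depend on $\ell$. For large $\ell$ this is a contradiction.
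\end{proof}

\begin{remark}
The constant in Theorem \ref{frac} is therefore optimal for every $t$.
Equivalently, suppose that we place weights on the sets $A$ with
$\|P_ATP_A\|\le\epsilon$ so that each coordinate is covered with weight at
least $1$. The least total weight that suffices for all strictly
triangular contractions is exactly $1/t_\epsilon$. Likewise, the conclusion
of Theorem \ref{many}(i) cannot hold for all $T$ unless
$r\ge(1-\delta)/t_\epsilon$.
\end{remark}

To compare triangular operators with general ones we need an upper bound
for the latter. We follow the scheme of \cite{RS}, in which several
constraints are merged into one interlacing family and separated again at
the end. The savings come from using a single self-adjoint dilation, and
from using the zero diagonal inside the barrier argument of \cite{MSS}.

A real polynomial is {\bf stable} if it has no zero with all coordinates in
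the open upper half-plane. Differentiating a stable polynomial, or giving
real values to some variables, yields a stable polynomial or zero
\cite{Wa}. We shall also use the following standard fact. If $g(s,\zeta)$
is stable, then on any interval of $\zeta$ where its leading coefficient in
$s$ does not vanish, its ordered roots $s_m(\zeta)$ are nonincreasing.
Indeed, they are continuous, and analytic off a finite set, and
$s_m'(\zeta)>0$ would produce a forbidden zero on moving $\zeta$ slightly
into the upper half-plane.

Let $\cl Q$ be the class of stable $q(z_1,\dots,z_n)$, of some degree
$d_i\ge1$ in each $z_i$, such that $\prod_iz_i^{d_i}$ has positive
coefficient and no monomial of $q$ differs from this one in exactly one
exponent. If $q\in\cl Q$ and $d_i\ge2$, then $\partial_iq\in\cl Q$. If $H$
is a self-adjoint block matrix whose diagonal blocks vanish, and
$Z=\bigoplus_iz_iI_{d_i}$, then $\det(Z-H)\in\cl Q$. A point $z\in\bb R^n$
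is {\bf above the roots} of $q$ if $q(w)>0$ whenever $w\ge z$
coordinatewise. We write $\one$ for a vector of ones.

\begin{lemma}\label{stable}
Let $q\in\cl Q$ and fix $i$. Write $d=d_i$, let $z'$ denote the variables
other than $z_i$, and let $a(z')$ be the coefficient of $z_i^d$.
\begin{itemize}
\item[(i)] A point $z$ is above the roots of $q$ if and only if all roots of
$s\mapsto q(z+s\one)$ are negative. In this case $a(w')>0$ for all
$w'\ge z'$.
\item[(ii)] Suppose that $a(w')>0$ for all $w'\ge z'$. Then the roots
$\xi_1,\dots,\xi_d$ of $q(\cdot,z')$ are nonnegative. If $\bar\xi$ is their
mean, then $\partial_i^{d-1}q=d!\,a\,(z_i-\bar\xi)$, and for each $j\ne i$
there are $c_m\ge0$, independent of $z_i$, with
$$\frac{\partial_jq}q=\frac{\partial_ja}a+\sum_m\frac{c_m}{z_i-\xi_m},
\qquad\partial_j\bar\xi=-\frac1d\sum_mc_m.$$
In particular, $\bar\xi(w')\le\bar\xi(z')$ for $w'\ge z'$.
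\end{itemize}
\end{lemma}
\begin{proof}
For $y\ge0$ the polynomial $q(z+s\one+\zeta y)$ is stable in $(s,\zeta)$,
and its leading coefficient in $s$ is a positive constant. So the largest
root $s(z)$ of $q(z+s\one)$ is nonincreasing in $z$, which proves the
equivalence in (i). For $w\ge z$, the polynomials
$\zeta^{-d}q(w+s\one+\zeta e_i)$ tend to $a(w'+s\one)$ as $\zeta\to\infty$.
The limit has positive leading coefficient and, by Hurwitz's theorem, no
root greater than $s(z)<0$. Hence $a(w')>0$.

In (ii), the roots of $q(\cdot,z'+s\one)$ are nonincreasing for $s\ge0$. By
the definition of $\cl Q$ they tend to $0$ as $s\to\infty$, so they are
nonnegative. As a function of $z_i$, the quotient $\partial_jq/q$ is real
rational and tends to $\partial_ja/a$ at infinity. Its imaginary part is at
most $0$ in the upper half-plane, since for such $z_i$ the roots of $q$ in
$z_j$ lie in the closed lower half-plane. Its poles are therefore simple,
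with nonnegative residues. The formula for $\partial_j\bar\xi$ follows by
comparing the coefficients of $1/z_i$ at infinity.
\end{proof}

\begin{thm}\label{eight}
Let $X\in B(\ell^2(\bb N))$ have zero diagonal. For every $r$, some
$r$-paving paves $X$ to norm $\sqrt{8/r}\,\|X\|$.
\end{thm}
\begin{proof}
By scaling and the compactness of $\{1,\dots,r\}^{\bb N}$, we may assume
that $X$ is a contraction in $M_n$. Let $H$ be the direct sum of $r$ copies
of $\left(\begin{smallmatrix}0&X^*\\X&0\end{smallmatrix}\right)$. Group the
$d=2r$ coordinates labelled $i$ into the $i$-th block. The diagonal blocks
vanish, so $q_0=\det(Z-H)\in\cl Q$. Put $b=\sqrt d$ and
$q_i=\partial_i^{d-1}q_{i-1}$. Let $z^{(i)}$ be the point whose first $i$
coordinates are $2/b$ and whose other coordinates are $b$.

We claim that $z^{(i)}$ is above the roots of $q_i$, and that
$$\frac{\partial_jq_i}{q_i}(z^{(i)})\le\frac d{b-1/b}\qquad(j>i).$$
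For $i=0$ this follows from $0<(bI-H)^{-1}\le(bI+H)/(b^2-1)$, by taking the
trace of the $j$-th diagonal block. Assume it for $i-1$, and apply Lemma
\ref{stable} to $q_{i-1}$ at $z^{(i-1)}$. We have $0\le\xi_m<b$, and by
convexity
$$\frac d{b-\bar\xi}\le\sum_m\frac1{b-\xi_m}\le\frac d{b-1/b}.$$
So $\bar\xi\le1/b$, and $z^{(i)}$ is above the roots of $q_i$. Moreover
$d(2/b-\bar\xi)\ge b\ge b-\xi_m$, whence
$$\frac{\partial_jq_i}{q_i}(z^{(i)})
=\frac{\partial_ja}a+\sum_m\frac{c_m}{d(2/b-\bar\xi)}
\le\frac{\partial_jq_{i-1}}{q_{i-1}}(z^{(i-1)}).$$
This proves the claim.

For a map $\chi:\{1,\dots,n\}\to\{1,\dots,r\}$, let $H_\chi$ be the
compression of $H$ that keeps, from block $i$, the two coordinates in copy
$\chi(i)$. Its largest eigenvalue is $\max_k\|P_{A_k}XP_{A_k}\|$, where
$A_k=\chi^{-1}(k)$. Let $q_\chi=\det(Z-H_\chi)\in\cl Q$ and
$$f_\chi(s)=(\partial_1\cdots\partial_nq_\chi)(s\one)
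=\sum_\tau\det(sI-H_\tau).$$
Here $\tau$ runs over the choices of one coordinate from each block of
$H_\chi$, and $H_\tau$ is the corresponding compression. In the same way,
$q_n(s\one)$ is a positive multiple of $\sum_\chi f_\chi(s)$, so the roots
of this sum are less than $2/b$.

We now use two results from \cite{MSS}. First, if $y_1,\dots,y_n$ are
independent, finitely supported random vectors, then the expected
characteristic polynomial of $\sum y_iy_i^*$ is real-rooted. Second, if all
convex combinations of some monic polynomials of equal degree are
real-rooted, then one of these polynomials has largest root at most that of
their average. Writing $I+H$ as the Gram matrix of vectors
$w_m\in\bb C^{dn}$, we have
$$\det\Bigl((s+1)I-\sum_{m\in\tau}w_mw_m^*\Bigr)
=(s+1)^{dn-n}\det(sI-H_\tau).$$
By the first result, $\bb Ef_\chi$ is real-rooted whenever
$\chi(1),\dots,\chi(n)$ are independent. By the second, we can fix these
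values one at a time and arrive at a $\chi$ for which all roots of $f_\chi$
are less than $2/b$. By Lemma \ref{stable}(i), $(2/b)\one$ is above the
roots of $\partial_1\cdots\partial_nq_\chi$.

It remains to remove the derivatives. Suppose that $q\in\cl Q$ has $d_i=2$
and that $z$ is above the roots of $\partial_iq$. By Lemma \ref{stable}, for
every $w'\ge z'$ the quadratic $q(\cdot,w')$ has positive leading
coefficient and nonnegative roots, whose mean is less than $z_i$. Both roots
are then less than $2z_i$. So doubling $z_i$ gives a point above the roots of
$q$. After $n$ such steps we find that $(4/b)\one$ is above the roots of
$q_\chi$. Thus the largest eigenvalue of $H_\chi$ is less than
$4/b=\sqrt{8/r}$.
\end{proof}

Combining the two bounds gives a quantitative form of the main theorem of
\cite{PR}.

\begin{cor}\label{equiv}
Let $0<\epsilon<1$. Let $r_0$, $r_1$ and $r_2$ be the least numbers of sets
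that pave to norm $\epsilon$, respectively, all zero diagonal contractions,
all self-adjoint ones, and all strictly upper triangular ones. Then
$$\frac4{\epsilon^2}-2<\frac1{t_\epsilon}\le r_2\le r_0\le
\Bigl\lceil\frac8{\epsilon^2}\Bigr\rceil
\qquad\text{and}\qquad r_1\le r_0\le2r_2+4.$$
\end{cor}
\begin{proof}
Clearly $r_2\ge2$. An $r_2$-paving of an $n\times n$ matrix has a set with at
least $n/r_2$ elements, so Theorem \ref{lower} with $t=1/r_2$ gives
$1/r_2\le t_\epsilon$. By \eqref{teps}, $8/\epsilon^2<2r_2+4$. The rest
follows from Theorem \ref{eight}.
\end{proof}

Theorems \ref{frac} and \ref{many} suggest that
$r_2=\lceil1/t_\epsilon\rceil$, or at least that $\epsilon^2r_2\to4$ as
$\epsilon\to0$. We have not proved either statement.

We close with the Toeplitz operators $T_f=(\hat f(i-j))$. If
$f\in H^\infty_0(\bb T)$, then $T_f^*\in\cl T_0(\bb N)$. So Theorem
\ref{frac} applies to $T_f$, and Theorem \ref{many}(ii) applies when $f$ is a
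polynomial of degree $N$ with $\|f\|_\infty\le1$. The Toeplitz equivalence of
\cite{PR} also holds with a linear bound.

\begin{cor}
Let $0<\epsilon<1$. Suppose that for every $f\in H^\infty_0(\bb T)$ some
$r$-paving paves $T_f$ to norm $\epsilon\|T_f\|$. Then every operator $X$
with zero diagonal, Toeplitz or not, is paved to norm $\epsilon\|X\|$ by some
$8r$-paving.
\end{cor}
\begin{proof}
By Kahane's theorem \cite{Ka}, there are polynomials
$f(z)=\sum_{k=1}^Na_kz^k$ with $|a_k|=1$ and $\|f\|_\infty^2=(1+o(1))N$ as
$N\to\infty$. Some set $A$ of an $r$-paving contains at least $N/r$ of the
numbers $1,\dots,N$. If $j$ is the least of these, then
$\|P_AT_fe_j\|^2\ge N/r-1$. Letting $N\to\infty$ gives $\epsilon^2\ge1/r$,
and Theorem \ref{eight} with $8r$ sets completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} J. Anderson, {\it Extensions, restrictions, and representations
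of states on C*-algebras,} Trans. Amer. Math. Soc. {\bf 249}(1979), 303-329.

\bibitem{BSS} J. Batson, D. Spielman and N. Srivastava, {\it Twice-Ramanujan
sparsifiers,} SIAM J. Comput. {\bf 41}(2012), 1704-1721.

\bibitem{CEKP} P. Casazza, D. Edidin, D. Kalra and V. Paulsen, {\it
Projections and the Kadison-Singer problem,} Oper. Matrices {\bf 1}(2007),
391-408.

\bibitem{CT} P. Casazza and J. Tremain, {\it The paving conjecture is
equivalent to the paving conjecture for triangular matrices,}
arXiv:math/0701101.

\bibitem{CMP} M. Cohen, C. Musco and J. Pachocki, {\it Online row sampling,}
Theory Comput. {\bf 16}(2020), article 15.

\bibitem{EJ} E. Ezeunala and H. Jiang, {\it Kadison-Singer in deterministic
polynomial time,} arXiv:2609.17266.

\bibitem{HS} R. Haller and R. Szwarc, {\it Kaczmarz algorithm in Hilbert
space,} Studia Math. {\bf 169}(2005), 123-132.

\bibitem{JSS} A. Jadbabaie, A. Saberi and S. Sra, {\it Kadison-Singer
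partitions and Bilu-Linial graph signings in polynomial time,}
arXiv:2609.23855.

\bibitem{KS} R. Kadison and I. Singer, {\it Extensions of pure states,} Amer.
J. Math. {\bf 81}(1959), 383-400.

\bibitem{Ka} J.-P. Kahane, {\it Sur les polyn\^omes \`a coefficients
unimodulaires,} Bull. London Math. Soc. {\bf 12}(1980), 321-342.

\bibitem{Le} M. Ledoux, {\it The Concentration of Measure Phenomenon,} Amer.
Math. Soc., Providence, 2001.

\bibitem{MSS} A. Marcus, D. Spielman and N. Srivastava, {\it Interlacing
families II: Mixed characteristic polynomials and the Kadison-Singer
problem,} Ann. of Math. {\bf 182}(2015), 327-350.

\bibitem{PR} V. Paulsen and M. Raghupathi, {\it Some new equivalences of
Anderson's paving conjectures,} arXiv:0706.2644.

\bibitem{PV} S. Popa and S. Vaes, {\it On the optimal paving over MASAs in
von Neumann algebras,} arXiv:1507.01072.

\bibitem{Ra} M. Ravichandran, {\it Principal submatrices, restricted
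invertibility, and a quantitative Gauss-Lucas theorem,} Int. Math. Res. Not.
(2020), 4809-4832.

\bibitem{RS} M. Ravichandran and N. Srivastava, {\it Asymptotically optimal
multi-paving,} arXiv:1706.03737.

\bibitem{Wa} D. Wagner, {\it Multivariate stable polynomials: theory and
applications,} Bull. Amer. Math. Soc. {\bf 48}(2011), 53-84.

\end{thebibliography}
\end{document}
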